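\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title{Skein equivalence of knots and algebraic concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that knots which are skein equivalent in the sense of Conway are algebraically concordant. We deduce that the HOMFLY--PT polynomial and the Levine--Tristram signatures do not determine the skein class of a knot, even together with the linking form of the double branched cover. We also construct arbitrarily many skein classes which share one HOMFLY--PT polynomial and have identically vanishing signatures.
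\end{abstract}

\maketitle

\section{Introduction}

A basic problem in skein theory, which originates in the work of Conway \cite{C}, is to describe what can be learned about an oriented link by switching and smoothing its crossings. Call $(L_+,L_-,L_0)$ a \emph{skein triple} if these links have diagrams which agree outside a disc, and show a positive crossing, a negative crossing and the oriented smoothing inside it. \emph{Skein equivalence} is the smallest equivalence relation $\sim$ on the isotopy classes of oriented links in $S^3$ such that, for any two skein triples,
\begin{equation}\label{skein}
L_0\sim L_0'\qquad\text{implies}\qquad \big(L_+\sim L_+'\iff L_-\sim L_-'\big);
\end{equation}
see \cite{G,LM}. Every invariant which obeys a skein recursion, linear or not, is a function of the skein class. The principal example is the HOMFLY--PT polynomial \cite{FYHLMO,PT1}, which equals $1$ on the unknot and satisfies
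\begin{equation}\label{homfly}
a^{-1}P_{L_+}(a,z)-a\,P_{L_-}(a,z)=z\,P_{L_0}(a,z).
\end{equation}

Przytycki and Traczyk \cite{PT1} axiomatized the nonlinear recursions by means of Conway algebras, and Sikora \cite{S} proved that these algebras separate no more links than $P$ does. Nevertheless, the skein class is strictly finer than $P$. The signature can be computed recursively \cite{C,G}, and it separates skein classes with the same polynomial \cite{LM,PT2}. The recursion extends to the Levine--Tristram signatures away from the zeros of the Alexander polynomial; see \cite{PT1}. Conway's treatment \cite{C} also includes the Minkowski units, which are arithmetic invariants of the symmetrized Seifert form.

This leaves the question whether the polynomial and the signatures together determine the skein class. We answer it in the negative, and we show that the Minkowski units do not close the gap. The additional invariant is the Witt class $w(L)$ of the Hermitian Seifert form over the rational function field. It is classical in concordance theory \cite{Lit}. We observe that it obeys the recursion
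\[
w(L_\pm)=w(L_0)+\big\langle z\,\nabla_{L_\pm}(z)/\nabla_{L_0}(z)\big\rangle
\]
whenever both Conway polynomials are nonzero. The bordered matrix argument behind this formula is the one used for the signature in \cite{C,G}; the difference is that we do not specialize the variable.

The paper is organized as follows. Section \ref{sec2} collects the facts we need on Seifert forms and Witt groups. In Section \ref{sec3}, we prove that \emph{skein equivalent knots are algebraically concordant} (Theorem \ref{main1}). In Section \ref{sec4}, we construct a family of closed $3$-braids which neither $P$ nor any signature distinguishes from their mirror images. In Section \ref{sec5}, we obtain $2^n$ skein classes with the same polynomial and signatures (Theorem \ref{main2}), and a pair of skein classes which also share the linking form and the rational Witt class of the symmetrized Seifert form (Theorem \ref{main3}).

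These results fall short of a classification. We do not decide whether $P$ and $w$ determine the skein class of a knot, nor whether a nontrivial knot can be skein equivalent to the unknot.

\section{Preliminaries}\label{sec2}

In this section, we fix notation and state the standard results used below. General references are \cite[Ch.~6, 8, 9]{Lic} and \cite{MH}.

\subsection{Witt groups}
Let $F=\QQ(t)$, with the involution $\bar t=t^{-1}$, and let $W(F)$ be the Witt group of nondegenerate Hermitian forms over $F$. We write $[H]$ for the class of a Hermitian matrix and $\langle c\rangle$ for the class of the $1\times1$ matrix $(c)$. The class of a form vanishes if and only if the form has a totally isotropic subspace of half the dimension.

If $Z$ is a totally isotropic subspace of a nondegenerate Hermitian space $M$, then
\begin{equation}\label{reduction}
[M]=[Z^\perp/Z].
\end{equation}
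Over $\CC$, the same statement says that $M$ and $Z^\perp/Z$ have equal signatures.

\subsection{Seifert forms}
Let $V$ be an $n\times n$ Seifert matrix of a connected Seifert surface of $L$. Set $z=t^{-1/2}-t^{1/2}$. The Conway polynomial $\nabla_L(z)=P_L(1,z)$ equals $\det(t^{1/2}V-t^{-1/2}V^T)$. Hence the Hermitian matrix
\[
H(t)=(1-t)V+(1-t^{-1})V^T=z\,\big(t^{1/2}V-t^{-1/2}V^T\big)
\]
satisfies
\begin{equation}\label{det}
\det H(t)=z^n\,\nabla_L(z).
\end{equation}
For $|\omega|=1$, the \emph{Levine--Tristram signature} $\sigma_\omega(L)$ is the signature of $H(\omega)$. It is locally constant where \eqref{det} is nonzero. For a knot, it vanishes near $\omega=1$. Note that $z^2=2\operatorname{Re}\omega-2$ lies in $[-4,0]$ at $t=\omega$. The \emph{determinant} $\det K=|\det(V+V^T)|$ of a knot $K$ is the absolute value of $\nabla_K$ at $z^2=-4$.

We denote by $-K$ the mirror image of $K$ with reversed orientation. It has Seifert matrix $-V$, and $P_{-K}(a,z)=P_K(-a^{-1},z)$. The polynomial $P$ is multiplicative under connected sum, and the signatures are additive.

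\subsection{Algebraic concordance}
A knot is \emph{algebraically slice} if its Seifert form vanishes on a subspace of $\QQ^n$ of dimension $n/2$. Two knots $K,K'$ are \emph{algebraically concordant} if $K\#(-K')$ is algebraically slice. We use the following consequence of Levine's primary decomposition.

\begin{thm}[\cite{Lev}]\label{levine}
If the knots $K$ and $K'$ have coprime Alexander polynomials and $K\#K'$ is algebraically slice, then both $K$ and $K'$ are algebraically slice.
\end{thm}

Let $p\equiv3\pmod 4$ be a prime. The Witt group $W(\FF_p)$ is cyclic of order four, and its generators are the classes of odd rank. The residue homomorphism $\partial_p\colon W(\QQ)\to W(\FF_p)$ sends $\langle p^ku\rangle$, where $u$ is a unit at $p$, to $\langle u\bmod p\rangle$ for odd $k$ and to zero for even $k$. Put
\[
\partial_p(K)=\partial_p[V+V^T]\in\ZZ/4\ZZ.
\]
This is an additive invariant of algebraic concordance, and $\partial_p(-K)=-\partial_p(K)$. Diagonalizing $V+V^T$ over $\ZZ_{(p)}$ gives the well-known criterion (cf.\ \cite{Lev})
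\begin{equation}\label{residue}
\partial_p(K)=\begin{cases}
0,&\text{if }p\nmid\det K,\\
\pm1,&\text{if }p\mid\det K\text{ and }p^2\nmid\det K.
\end{cases}
\end{equation}

\section{The Witt class as a skein invariant}\label{sec3}

The aim of this section is to prove Theorem \ref{main1}. We first establish the recursion for $w$, and then pass from $w$ to algebraic concordance.

\begin{defn}
For a link $L$ with $\nabla_L\neq0$, set $w(L)=[H(t)]\in W(F)$.
\end{defn}

This class does not depend on the Seifert surface. Indeed, any two Seifert matrices of $L$ are related by congruences, by the enlargements
\[
V\longmapsto\begin{pmatrix}V&\xi&0\\0&0&1\\0&0&0\end{pmatrix},
\qquad
V\longmapsto\begin{pmatrix}V&0&0\\ \xi^T&0&0\\0&1&0\end{pmatrix},
\]
and by their inverses. After an enlargement, the last basis vector is isotropic for $H$, and its orthogonal complement is spanned by itself and the old basis. Thus \eqref{reduction} applies.

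\begin{lem}\label{recursion}
Let $(L_+,L_-,L_0)$ be a skein triple with Conway polynomials $\nabla_+,\nabla_-,\nabla_0$.

\noindent{\upshape(a)} If $\nabla_0\ne0$ and $\nabla_\varepsilon\neq0$ for a sign $\varepsilon$, then
$w(L_\varepsilon)=w(L_0)+\langle z\nabla_\varepsilon/\nabla_0\rangle$.

\noindent{\upshape(b)} If $\nabla_0=0$, then $\nabla_+=\nabla_-$. If this polynomial is nonzero, then $w(L_+)=w(L_-)$.
\end{lem}

\begin{proof}
By Reidemeister moves away from the distinguished crossing, we may assume that the diagram of $L_0$ is connected. Seifert's algorithm gives a connected surface for $L_0$, and the surfaces for $L_\pm$ are obtained from it by adding one band. In suitable bases we therefore have
\[
H_\pm=\begin{pmatrix}H_0&*\\ *&*\end{pmatrix},
\]
with one additional row and column.

(a) The matrix $H_0$ is invertible, so it splits off as an orthogonal summand of $H_\varepsilon$. The complementary entry is $\det H_\varepsilon/\det H_0$, which equals $z\nabla_\varepsilon/\nabla_0$ by \eqref{det}.

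(b) The first assertion follows from \eqref{homfly}. Suppose that $\nabla_\pm\ne0$, and let $Z$ be a line in the radical of $H_0$. In each of the nondegenerate spaces defined by $H_\pm$, the hyperplane $Z^\perp$ contains the hyperplane which carries $H_0$, so the two coincide. By \eqref{reduction}, both $w(L_+)$ and $w(L_-)$ equal the class of the form induced by $H_0$ modulo $Z$.
\end{proof}

\begin{pro}\label{invariance}
If $L\sim L'$, then $\nabla_L=\nabla_{L'}$. If this polynomial is nonzero, then $w(L)=w(L')$.
\end{pro}

\begin{proof}
Write $L\approx L'$ if the stated conclusion holds. This is an equivalence relation, so it suffices to check that it satisfies \eqref{skein}.

Suppose that $L_0\approx L_0'$ and $L_{-\varepsilon}\approx L'_{-\varepsilon}$. Then $\nabla_{L_\varepsilon}=\nabla_{L'_\varepsilon}$ by \eqref{homfly}, and we may assume that this polynomial is nonzero. If $\nabla_{L_0}\neq0$, Lemma \ref{recursion}(a) gives $w(L_\varepsilon)=w(L'_\varepsilon)$. If $\nabla_{L_0}=0$, Lemma \ref{recursion}(b) gives
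\[
w(L_\varepsilon)=w(L_{-\varepsilon})=w(L'_{-\varepsilon})=w(L'_\varepsilon).
\]
In both cases $L_\varepsilon\approx L_\varepsilon'$.
\end{proof}

The next lemma is known; it rests on the description of algebraic concordance by the Blanchfield pairing, cf.\ \cite{Ke,Lit}. We include a short proof.

\begin{lem}\label{injective}
A knot $K$ with $w(K)=0$ is algebraically slice.
\end{lem}

\begin{proof}
Let $V$ be a Seifert matrix of size $2g$. The skew-symmetric matrix $J=V-V^T$ is invertible. Put $s=(1-t)^{-1}$ and $R=\QQ[s]$, so that $\bar s=1-s$ and $F$ is the fraction field of $R$. Then
\[
H(t)=(1-t)(1-t^{-1})\,G,\qquad\text{where}\quad G=V-sJ=\bar G^{\,T}.
\]
Since $J$ is invertible, $\det G$ has degree $2g$, and the constant vectors map bijectively onto $A=R^{2g}/GR^{2g}$. The formula $b(\xi,\eta)=\bar\xi^{\,T}G^{-1}\eta$ defines a pairing $A\times A\to F/R$.

By assumption, $G$ has a totally isotropic subspace of dimension $g$ in $F^{2g}$. Its intersection with $R^{2g}$ is a direct summand. Hence there is $U\in\mathrm{GL}_{2g}(R)$ such that
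\[
G'=\bar U^{T}GU=\begin{pmatrix}0&C\\ \bar C^{\,T}&D\end{pmatrix}.
\]
Comparing determinants shows that $\det C$ has degree $g$. Multiplication by $\bar U^T$ identifies $(A,b)$ with the corresponding pairing for $G'$. Under this identification, let $M\subset A$ be the image of $0\oplus R^g$. We have $A/M\cong R^g/CR^g$, so $\dim_\QQ M=g$. The lower right block of $(G')^{-1}$ is zero, so $b$ vanishes on $M\times M$.

Now regard $M$ as a subspace of $\QQ^{2g}\cong A$, and take $\xi,\eta\in M$. The rational function $\xi^TG^{-1}\eta$ belongs to $R$, and its expansion at $s=\infty$ is
\[
\xi^TG^{-1}\eta=-s^{-1}\,\xi^TJ^{-1}\eta-s^{-2}\,\xi^TJ^{-1}VJ^{-1}\eta-\cdots .
\]
It is therefore zero. The coefficient of $s^{-2}$ shows that $V$ vanishes on the $g$-dimensional subspace $J^{-1}M$.
\end{proof}

\begin{thm}\label{main1}
Skein equivalent knots are algebraically concordant.
\end{thm}

\begin{proof}
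The Conway polynomial of a knot is nonzero. If $K\sim K'$, Proposition \ref{invariance} gives $w(K\#(-K'))=w(K)-w(K')=0$, and Lemma \ref{injective} applies.
\end{proof}

\begin{rem}
The conclusion cannot be strengthened to $S$-equivalence of Seifert matrices, since Kanenobu \cite{Ka} found skein equivalent knots with different Alexander modules.
\end{rem}

\section{Closed $3$-braids with vanishing signatures}\label{sec4}

In this section, we compute the polynomial and the signatures for a family of closed $3$-braids. The use of such braids to produce coincidences of polynomials goes back to Birman \cite{B2}, and it was applied to skein equivalence in \cite{PT2}.

\subsection{The polynomial}
Let $b_1,b_2$ be the standard generators of the braid group $B_3$, and denote the closure of a braid $\beta$ by $\widehat\beta$. The reduced Burau representation is given by
\[
B(b_1)=\begin{pmatrix}-t&1\\0&1\end{pmatrix},\qquad
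B(b_2)=\begin{pmatrix}1&0\\t&-t\end{pmatrix}.
\]
Set $x=b_1b_2^{-1}$ and $y=b_2^{-1}b_1$. The braid relation gives $b_1xb_1^{-1}=xy^{-1}$ and $b_1yb_1^{-1}=x$. Thus $x$ and $y$ generate a normal subgroup with cyclic quotient. As both have exponent sum zero, this is the commutator subgroup $B_3'$, which consists of all braids of exponent sum zero.

For $\beta\in B_3'$, the matrix $B(\beta)$ has determinant one, and we put $T_\beta=\tr B(\beta)$. With $\tau=1-t-t^{-1}=-1-z^2$, a direct computation gives
\begin{equation}\label{traces}
T_x=T_y=\tau,\qquad T_{xy}=\tau^2-\tau,\qquad T_{xyx^{-1}y^{-1}}=2-(\tau-2)^2(\tau+1).
\end{equation}

We recall two classical facts on pairs of matrices $X,Y\in\SL_2(\CC)$; see \cite{Go}. The trace of any word in $X,Y$ is a polynomial in $\tr X$, $\tr Y$ and $\tr XY$. If the trace of the commutator is not $2$, these three traces determine the pair up to conjugation. In particular, $T_\beta$ is a polynomial in $\tau$.

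The next formula is a special case of the trace formula of Jones \cite{J}.

\begin{lem}\label{polynomial}
Let $\delta=(a^{-1}-a)/z$. For $\beta\in B_3'$ we have
\begin{equation}\label{formula}
\nabla_{\widehat\beta}=\frac{T_\beta-2}{\tau-2}\qquad\text{and}\qquad
P_{\widehat\beta}=\delta^2+(1-\delta^2)\,\nabla_{\widehat\beta}.
\end{equation}
In particular, if $K=\widehat\beta$ is a knot, then $P_K=P_{-K}$.
\end{lem}

\begin{proof}
Let $e(\beta)$ be the exponent sum. By \eqref{homfly}, the function $\beta\mapsto a^{-e(\beta)}P_{\widehat\beta}$ extends to a trace on the Hecke algebra, the quotient of the group algebra of $B_3$ by $b_i-b_i^{-1}=z$. Over $\QQ(a,t^{1/2})$, this algebra is split semisimple. Its irreducible representations send $b_i$ to $t^{-1/2}$, $-t^{1/2}$ and $t^{-1/2}B(b_i)$, and every trace is a linear combination of their characters.

Hence $P_{\widehat\beta}$ is an affine function of $T_\beta$ on $B_3'$. The identity braid has trace $2$ and closes to the three-component unlink, whose polynomial is $\delta^2$. The braid $x$ has trace $\tau$ and closes to the unknot. These two values give the formula for $P$, and setting $a=1$ gives the one for $\nabla$. Finally, $\delta$ is invariant under $a\mapsto-a^{-1}$.
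\end{proof}

\subsection{The signatures}
By a \emph{positive word} we mean a nonempty product of the letters $x$ and $y$, without their inverses. As $t=\omega\neq1$ runs over the unit circle, $\tau$ runs over $(-1,3]$.

\begin{lem}\label{positive}
For every positive word $\beta$, the polynomial $\nabla_{\widehat\beta}$ is nonnegative for $-1<\tau\leqslant3$. If it vanishes at such a point with $\tau\neq2$, then $B(\beta)$ is the identity matrix at the corresponding values of $t$.
\end{lem}

\begin{proof}
We use an explicit form of the unitarity of the Burau representation \cite{Sq}. Put $r=\sqrt{\tau-2}$ and $q=\sqrt{(\tau-2)(\tau+1)}$, and consider
\[
X=\frac12\begin{pmatrix}\tau+r&q\\q&\tau-r\end{pmatrix},\qquad
Y=\frac12\begin{pmatrix}\tau-r&q\\q&\tau+r\end{pmatrix}.
\]
Both matrices have determinant one and trace $\tau$, and $\tr XY=\tau^2-\tau$. By \eqref{traces}, the pair $(X,Y)$ is conjugate to $(B(x),B(y))$ when $\tau\neq-1,2$.

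If $\tau>2$, all entries of $X$ and $Y$ are positive, and the same holds for any positive word in them. The product of the diagonal entries of such a word exceeds one, so $T_\beta>2$.

If $-1<\tau<2$, the numbers $r$ and $q$ are purely imaginary, so $X,Y\in\mathrm{SU}(2)$. Hence $T_\beta\leqslant2$, with equality only when $B(\beta)$ is the identity.

Both assertions now follow from \eqref{formula}, the inequality at $\tau=2$ by continuity.
\end{proof}

\begin{pro}\label{signature}
If the closure $K$ of a positive word is a knot, then $\sigma_\omega(K)=0$ for every $\omega$ on the unit circle.
\end{pro}

\begin{proof}
We may assume that $\omega\neq1$. For any positive word $\beta$, let $H_\beta$ be the Hermitian matrix at $t=\omega$ of the usual Seifert surface of $\widehat\beta$, which consists of three discs and one band for each crossing. For a word of length one, this surface is a disc and the matrix is empty. If $\beta'$ is $\beta x$ or $\beta y$, its surface has two more bands, so $H_\beta$ is the restriction of $H_{\beta'}$ to a subspace of codimension two.

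Suppose that both matrices are invertible. By \eqref{det} and Lemma \ref{positive},
\[
\frac{\det H_{\beta'}}{\det H_\beta}=z^2\,\frac{\nabla_{\widehat{\beta'}}}{\nabla_{\widehat\beta}}<0.
\]
Thus the orthogonal complement of $H_\beta$ is an indefinite plane, and the two signatures agree. By induction on the length, $\sigma_\omega(\widehat\beta)=0$ for all but finitely many $\omega$. By local constancy, this holds whenever $\nabla_{\widehat\beta}$ is nonzero at $\omega$. So far, $\widehat\beta$ need not be a knot.

Now let $K=\widehat\beta$ be a knot whose Conway polynomial vanishes at $\omega$. Its Alexander polynomial equals $\pm1$ at $t=1$, so it is not divisible by $1+t+t^2$. Hence $\tau\neq2$, and $B(\beta)=1$ at $\omega$ by Lemma \ref{positive}. At such a point, the unreduced Burau representation is the direct sum of $B$ and the trivial representation, so it also sends $\beta$ to the identity.

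The unreduced Burau matrix minus the identity is the Fox Jacobian of a presentation of the knot group \cite[Ch.~3]{B1}. Its corank at $\omega$ is one more than the dimension of the Alexander module at $\omega$, and this dimension is the nullity of $H_\beta$. Therefore the radical $Z$ of $H_\beta$ has dimension two.

On the other hand, $T_{\beta x}=\tau$ at $\omega$, so $H_{\beta x}$ is invertible by \eqref{formula}, and its signature is zero by the first part of the proof. The subspace which carries $H_\beta$ has codimension two and is contained in $Z^\perp$, so it equals $Z^\perp$. By \eqref{reduction}, the signature of $H_\beta$ is zero as well.
\end{proof}

\section{Skein classes with the same polynomial and signatures}\label{sec5}

We now apply Theorem \ref{main1}. The first result shows that there is no uniform bound on the number of skein classes with a given polynomial and given signatures.

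\begin{thm}\label{main2}
For every $n\geqslant1$, there exist $2^n$ knots, no two of them skein equivalent, which have the same HOMFLY--PT polynomial and whose Levine--Tristram signatures all vanish.
\end{thm}

\begin{proof}
Choose distinct primes $p_1,\ldots,p_n>3$ congruent to $3$ modulo $4$, and put $m=(p_1\cdots p_n)^2$. The Burau representation at $t=-1$ maps $B_3$ onto $\SL_2(\ZZ)$. Together with the underlying permutation, it gives a homomorphism
\[
\varphi\colon B_3\to\SL_2(\ZZ/m\ZZ)\times\mathfrak S_3
\]
which is onto each factor.

The group $\SL_2(\ZZ/m\ZZ)$ is perfect. Indeed, $m$ is prime to $6$, so every elementary matrix is the commutator of $\operatorname{diag}(2,2^{-1})$ with an elementary matrix. Since $\mathfrak S_3$ is metabelian, the second derived subgroup of $B_3$ maps onto $\SL_2(\ZZ/m\ZZ)\times1$. Consequently,
\[
\varphi(B_3')=\SL_2(\ZZ/m\ZZ)\times\mathfrak A_3 .
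\]
This is a finite group generated by $\varphi(x)$ and $\varphi(y)$, so each of its elements is the image of a positive word.

Every residue modulo $m$ is the trace of a matrix of determinant one. We can therefore choose positive words $\beta_1,\ldots,\beta_n$ whose permutations are $3$-cycles and whose traces at $t=-1$ satisfy
\[
T_{\beta_i}\equiv2+p_i\pmod{p_i^2},\qquad T_{\beta_i}\equiv3\pmod{p_j^2}\quad\text{for }j\neq i.
\]
The closures $K_i=\widehat{\beta_i}$ are knots. At $t=-1$ we have $\tau=3$, so $\det K_i=T_{\beta_i}-2$ by \eqref{formula} and Lemma \ref{positive}. Thus \eqref{residue} gives $\partial_{p_i}(K_i)=\pm1$ and $\partial_{p_j}(K_i)=0$ for $j\neq i$.

For $\varepsilon\in\{\pm1\}^n$, set
\[
K_\varepsilon=(\varepsilon_1K_1)\#\cdots\#(\varepsilon_nK_n).
\]
These knots have the same HOMFLY--PT polynomial by Lemma \ref{polynomial}, and their signatures vanish by Proposition \ref{signature}. The element $\partial_{p_i}(K_\varepsilon)=\varepsilon_i\,\partial_{p_i}(K_i)$ of $\ZZ/4\ZZ$ determines $\varepsilon_i$. Hence no two of the knots are algebraically concordant, and Theorem \ref{main1} completes the proof.
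\end{proof}

\begin{ex}
At $t=-1$ we have $B(x)=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and $B(y)=\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$. The word $x^3yx^2y^2$ has trace $1479$, and its closure is a knot $K$ of determinant $1477=7\cdot211$. Thus $K$ and $-K$ have the same polynomial and vanishing signatures, but they are not skein equivalent.
\end{ex}

The knots in Theorem \ref{main2} are separated by the rational form $V+V^T$, that is, by invariants of the same kind as the Minkowski units. The next theorem shows that skein equivalence sees more than this form.

\begin{thm}\label{main3}
There exists a knot $K$ which is not skein equivalent to $-K$, although

\noindent{\upshape(a)} $K$ and $-K$ have the same HOMFLY--PT polynomial;

\noindent{\upshape(b)} all their Levine--Tristram signatures vanish;

\noindent{\upshape(c)} their double branched covers have isometric linking forms;

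\noindent{\upshape(d)} their symmetrized Seifert forms have the same class in $W(\QQ)$.
\end{thm}

\begin{proof}
Write $u=z^2$. Let $K_1$ be the knot $10_{71}$. We use two published facts about it. It has the same HOMFLY--PT polynomial as its mirror image \cite{RGK}, and its Alexander polynomial is
\[
25-18(t+t^{-1})+7(t^2+t^{-2})-(t^3+t^{-3});
\]
see \cite[Appendix C]{R}. Equivalently,
\begin{equation}\label{first}
\nabla_{K_1}=1+u+u^2-u^3.
\end{equation}

Let $K_2$ be the closure of $\beta=xy^{-1}x^3y$. Its permutation is a $3$-cycle, so $K_2$ is a knot. The Cayley--Hamilton theorem gives $B(x)+B(x)^{-1}=\tau$ and $B(x)^3=(\tau^2-1)B(x)-\tau$. The braid $xy^{-1}x^{-1}y$ is conjugate to the inverse of $xyx^{-1}y^{-1}$, so \eqref{traces} yields
\begin{align*}
T_{xy^{-1}xy}&=\tau^2-T_{xy^{-1}x^{-1}y}=\tau^3-2\tau^2+2,\\
T_\beta&=(\tau^2-1)(\tau^3-2\tau^2+2)-\tau^2=2+(\tau-2)(\tau^4-\tau^2+\tau+2).
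\end{align*}
Substituting $\tau=-1-u$ in \eqref{formula}, we obtain
\begin{equation}\label{second}
\nabla_{K_2}=1+u+5u^2+4u^3+u^4=(1+u+u^2)+u^2(u+2)^2.
\end{equation}

We claim that $K=K_1\#K_2$ has the required properties. Property (a) follows from the first fact about $K_1$ and from Lemma \ref{polynomial}. Both \eqref{first} and \eqref{second} are positive for $u\leqslant0$. Hence the signature function of $K$ has no jumps, which proves (b).

Setting $u=-4$ gives $\det K_1=\det K_2=77$. The first homology of the double branched cover of $K$ is therefore $\FF_7^2\oplus\FF_{11}^2$, and the linking form is the orthogonal sum of nondegenerate binary forms over $\FF_7$ and $\FF_{11}$. Such forms are classified by their discriminants, so each is isometric to its negative. This proves (c).

A class in $W(\QQ)$ is determined by its signature and its residues at all primes \cite[Ch.~IV]{MH}. The residues at $2$ and at primes $p\equiv1\pmod4$ lie in groups of exponent two. For $p\equiv3\pmod4$, the residue $\partial_p(K)=\partial_p(K_1)+\partial_p(K_2)$ is even by \eqref{residue}. Since the signature vanishes, twice the class of the symmetrized Seifert form of $K$ is zero, and (d) follows.

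Finally, suppose that $K\sim-K$. By Theorem \ref{main1}, the knot $(K_1\#K_1)\#(K_2\#K_2)$ is algebraically slice. The cubic \eqref{first} has no rational root, so it is irreducible. It has a real root, whereas \eqref{second} has none. Thus the two polynomials are coprime, and Theorem \ref{levine} shows that $K_1\#K_1$ is algebraically slice. This is impossible, since $\partial_7(K_1\#K_1)=2$ in $\ZZ/4\ZZ$ by \eqref{residue}.
\end{proof}

\end{document}
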